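\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=3pt}

\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\GProj}{\mathsf{GProj}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

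\title{The Auslander-Buchweitz model structure:\\[4pt]
{\large\sc a direct construction from extension groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Becerril, Mendoza, P\'erez and Santiago proved that a strong left Frobenius pair $(\X,\omega)$ in an abelian category determines a unique exact model structure on $\X^\wedge$ with cofibrant objects $\X$, fibrant objects $\X^\wedge$ and trivial objects $\omega^\wedge$. We give a short proof of this theorem from the definitions. The weak equivalences are defined as the morphisms inverted by $\Ext^1(X,-)$ for all $X\in\X$. The two-out-of-three axiom is then automatic, and the trivial cofibrations and trivial fibrations are read off from one long exact sequence. No cotorsion pairs and no form of the Hovey-Gillespie Correspondence are used. Afterwards, we recover the two associated cotorsion pairs and the correspondence between strong Frobenius pairs and projective model structures.
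\end{abstract}

\tableofcontents

\section{Introduction}

M. Auslander and R.-O. Buchweitz showed in \cite{AuB} that, for suitable classes $\omega\subseteq\X$ in an abelian category, every object with a finite resolution by $\X$ can be approximated by objects of $\X$ and by objects with a finite resolution by $\omega$. V. Becerril, O. Mendoza, M. A. P\'erez and V. Santiago gave this theory a homotopical form in \cite{BMPS}. They introduced \emph{Frobenius pairs}, and proved that a strong left Frobenius pair $(\X,\omega)$ yields an exact model structure on the category $\X^\wedge$ of objects with a finite $\X$-resolution \cite[Theorem 4.1.1]{BMPS}.

Their proof has three stages. Results from \cite{AuB} on approximations and relative homological dimensions are used to show that $\X^\wedge$ and $\omega^\wedge$ are thick. Next, two compatible complete cotorsion pairs are built in $\X^\wedge$. These are then passed to the correspondence of M. Hovey \cite{Hovey} and J. Gillespie \cite{Gi}. Later work on Frobenius pairs, such as \cite{BP}, also obtains its model structures from cotorsion pairs. For the last stage one may instead use the construction of A. Beligiannis and I. Reiten \cite[Chapter VIII]{BR}, in the form given for exact categories by J. Cui, X.-S. Lu and P. Zhang \cite{CLZ}, or its reformulation in \cite{LZ}; see also \cite{EHW}. These general theorems take a complete cotorsion pair, or a similar structure, as their input. They define a weak equivalence as a morphism with a certain factorization, so that the two-out-of-three axiom requires a substantial argument.

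Our purpose is to prove the theorem in full without this machinery. We call $f$ a weak equivalence if
\[
\Ext^1(X,f)\ \text{ is bijective for every } X\in\X .
\]
A class defined in this way has the two-out-of-three property and is closed under retracts. Every object of $\X$ is both a syzygy and a cosyzygy of objects of $\X$, so the degree $1$ may be replaced by any other positive degree. The long exact sequence then shows that a monomorphism or an epimorphism is a weak equivalence exactly when its cokernel or kernel lies in $\omega^\wedge$. This is Lemma~\ref{lem:weq}. With three other short lemmas it gives the theorem, and all four are proved here. We do not need relative homological dimensions, the thickness of $\omega^\wedge$, or the closure of $\X^\wedge$ under direct summands and cokernels of monomorphisms.

The three other lemmas are known. Lemma~\ref{lem:closure} is part of \cite[Propositions 3.4 and 3.5]{AuB}, and we obtain it from the classical horseshoe construction. Lemma~\ref{lem:approx} is \cite[Theorem 1.1]{AuB}, proved by the same induction but arranged so that it also supplies a factorization. Lemma~\ref{lem:lift} and the form of the factorizations are standard \cite{Hovey,BR}. It is also an old idea to define weak equivalences by a family of functors, as is done for quasi-isomorphisms and for stable equivalences \cite[Sections 2.2 and 2.3]{HoveyBook}. H. Holm and P. J{\o}rgensen \cite{HJ} characterize by extension functors the weak equivalences of certain model structures, which they first obtain from Hovey's theorem. Our contribution is to take such a description as the starting point for Frobenius pairs, where it removes the need for a correspondence theorem.

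Section~\ref{sec:pairs} contains the definitions and the two lemmas on finite resolutions. The main theorem (Theorem~\ref{theo:main}) is stated and proved in Section~\ref{sec:model}. Section~\ref{sec:corr}, on which that proof does not depend, recovers the cotorsion pairs of \cite{BMPS} and the bijection with projective model structures. Every result has a dual, which we write out only for the main theorem.

\section{Frobenius pairs and finite resolutions}\label{sec:pairs}

In this section we fix our conventions, recall strong Frobenius pairs, and prove the facts about $\X^\wedge$ on which the construction rests.

\subsection{Notation}

We work in an abelian category $\C$, which need not have enough projectives or injectives. Monomorphisms, epimorphisms and the Yoneda groups $\Ext^n$ are always those of $\C$. Classes of objects are non-empty and closed under isomorphisms, and are identified with full sub-categories. We write $\Ext^n(\X,M)=0$ if $\Ext^n(X,M)=0$ for all $X\in\X$, and similarly in the second variable.

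The symbol $A\mono B\epi C$ denotes a short exact sequence, and we call $B$ an extension of $C$ by $A$. For composable epimorphisms $p,q$ and composable monomorphisms $i,j$, there are short exact sequences
\begin{equation}\label{eq:comp}
\Ker(p)\mono\Ker(qp)\epi\Ker(q),\qquad \Coker(i)\mono\Coker(ji)\epi\Coker(j).
\end{equation}

Let $\X$ be a class containing $0$. Put $\X^\wedge_0:=\X$. For $n\geq1$, let $\X^\wedge_n$ consist of the objects $M$ for which there is a sequence $K\mono X\epi M$ with $X\in\X$ and $K\in\X^\wedge_{n-1}$. The union $\X^\wedge$ of this increasing chain is the class of objects with a \textbf{finite $\X$-resolution}. The class $\X^\vee$ is defined dually.

\subsection{Strong Frobenius pairs}

The following notion is taken from \cite[Section 2.6]{BMPS}.

\begin{definition}
Two classes $\omega\subseteq\X$ form a \textbf{strong left Frobenius pair} $(\X,\omega)$ in $\C$ if:
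\begin{itemize}[leftmargin=3em]
\item[\textsf{(F1)}] $\X$ is closed under extensions and under kernels of epimorphisms between its objects.
\item[\textsf{(F2)}] $\X$ and $\omega$ are closed under direct summands.
\item[\textsf{(F3)}] $\Ext^n(\X,\omega)=0=\Ext^n(\omega,\X)$ for all $n\geq1$.
\item[\textsf{(F4)}] Every object of $\X$ is the first term of some sequence $X'\mono W\epi X''$ with $W\in\omega$ and $X',X''\in\X$, and is also the last term of some such sequence.
\end{itemize}
A pair $(\nu,\Y)$ is a \textbf{strong right Frobenius pair} if $(\Y,\nu)$ is a strong left Frobenius pair in $\C^{\rm op}$.
\end{definition}

From now on, $(\X,\omega)$ is a strong left Frobenius pair. For a fixed object $T$, the class of objects $M$ with $\Ext^n(T,M)=0$ for all $n\geq1$ is closed under cokernels of monomorphisms between its members. Hence \textsf{(F3)} gives
\begin{equation}\label{eq:vanish}
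\Ext^n(\X,\omega^\wedge)=0=\Ext^n(\omega,\X^\wedge)\qquad\text{for all } n\geq1 .
\end{equation}
Note also that every object of $\X^\wedge$ is a quotient of an object of $\X$ and so, by \textsf{(F4)}, of an object of $\omega$.

\subsection{Closure properties and approximations}

\begin{lemma}\label{lem:closure}
The following statements hold.
\begin{itemize}
\item[\textsf{(a)}] Each $\X^\wedge_n$ is closed under extensions, and hence so is $\X^\wedge$.
\item[\textsf{(b)}] The kernel of an epimorphism between objects of $\X^\wedge$ lies in $\X^\wedge$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsf{(a)} We use induction on $n$, the case $n=0$ being part of \textsf{(F1)}. Let $n\geq 1$ and consider $A\mono B\epi C$ with $A,C\in\X^\wedge_n$. Choose epimorphisms $\alpha\colon X_A\epi A$ and $\gamma\colon X_C\epi C$ with domains in $\X$ and kernels in $\X^\wedge_{n-1}$. We may assume $X_C\in\omega$: if we compose $\gamma$ with an epimorphism $W\epi X_C$ from \textsf{(F4)}, the kernel stays in $\X^\wedge_{n-1}$ by \eqref{eq:comp} and the induction hypothesis. Now $\gamma$ lifts to $B$, by \eqref{eq:vanish}. By the Snake Lemma, the resulting morphism $X_A\oplus X_C\to B$ is epic, and its kernel is an extension of $\Ker(\gamma)$ by $\Ker(\alpha)$. This kernel lies in $\X^\wedge_{n-1}$, so $B\in\X^\wedge_n$.

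\textsf{(b)} Consider $A\mono B\epi C$ with $B,C\in\X^\wedge$, and choose $K\mono X\epi C$ with $X\in\X$ and $K\in\X^\wedge$. The pullback $P:=B\times_C X$ fits into sequences $K\mono P\epi B$ and $A\mono P\epi X$. By \textsf{(a)} we have $P\in\X^\wedge$, so there is a sequence $L\mono X'\epi P$ with $X'\in\X$ and $L\in\X^\wedge$. The kernel $N$ of the composite $X'\epi X$ lies in $\X$ by \textsf{(F1)}, and \eqref{eq:comp} gives $L\mono N\epi A$. Thus $A\in\X^\wedge$.
\end{proof}

\begin{lemma}\label{lem:approx}
The following statements hold.
\begin{itemize}
\item[\textsf{(a)}] Every $K\in\X^\wedge$ fits into a sequence $K\mono H\epi X$ with $H\in\omega^\wedge$ and $X\in\X$.
\item[\textsf{(b)}] Every epimorphism $A\epi B$ with kernel in $\X^\wedge$ factors as a monomorphism with cokernel in $\X$ followed by an epimorphism with kernel in $\omega^\wedge$.
\item[\textsf{(c)}] Every $M\in\X^\wedge$ fits into a sequence $Y\mono X\epi M$ with $Y\in\omega^\wedge$ and $X\in\X$.
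\end{itemize}
\end{lemma}

\begin{proof}
Suppose that \textsf{(a)} holds for an object $K$. Given $K\mono A\epi B$, the pushout $E$ of $K\mono A$ and $K\mono H$ fits into sequences $A\mono E\epi X$ and $H\mono E\epi B$. So \textsf{(b)} holds for every epimorphism with kernel $K$.

Apply this to a sequence $K\mono X_0\epi M$ with $X_0\in\X$. The middle object $E$ now lies in $\X$ by \textsf{(F1)}, so $H\mono E\epi M$ proves \textsf{(c)} for $M$. Choose $E\mono W\epi X'$ as in \textsf{(F4)}. Then $W/H\in\omega^\wedge$, and the sequence
\[
M\cong E/H\mono W/H\epi X'
\]
proves \textsf{(a)} for $M$. Since \textsf{(a)} holds for $K=0$, all three statements follow by induction on the length of an $\X$-resolution.
\end{proof}

\section{The model structure of a strong Frobenius pair}\label{sec:model}

We state the main theorem first. We then study the proposed weak equivalences, and finally check the axioms.

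\subsection{Exact model structures and the main theorem}

A class $\E\subseteq\C$ that contains $0$ and is closed under extensions is an exact category, whose admissible sequences are the short exact sequences of $\C$ with terms in $\E$. A \textbf{model structure} on $\E$ consists of classes of cofibrations, fibrations and weak equivalences that satisfy the axioms below. A (co)fibration is called \textbf{trivial} if it is also a weak equivalence.
\begin{itemize}[leftmargin=3em]
\item[\textsf{(M1)}] If two of $f$, $g$ and $gf$ are weak equivalences, then so is the third.
\item[\textsf{(M2)}] The three classes are closed under retracts.
\item[\textsf{(M3)}] A cofibration has the left lifting property with respect to a fibration whenever one of the two is trivial.
\item[\textsf{(M4)}] Every morphism factors as a trivial cofibration followed by a fibration, and also as a cofibration followed by a trivial fibration.
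\end{itemize}
As in \cite{Gi,BMPS}, no limits or colimits are required of $\E$. An object $M$ is \textbf{cofibrant} if $0\to M$ is a cofibration, \textbf{fibrant} if $M\to0$ is a fibration, and \textbf{trivial} if $0\to M$ (equivalently, $M\to 0$) is a weak equivalence. The structure is \textbf{exact} if its cofibrations are the admissible monomorphisms with cofibrant cokernel, and its fibrations are the admissible epimorphisms with fibrant kernel.

The next result is \cite[Theorem 4.1.1]{BMPS}, together with a description of the weak equivalences.

\begin{theorem}\label{theo:main}
Let $(\X,\omega)$ be a strong left Frobenius pair in an abelian category $\C$. Then $\X^\wedge$ is an exact sub-category of $\C$, and it carries exactly one exact model structure $\M(\X,\omega)$ whose cofibrant, fibrant and trivial objects are those of $\X$, $\X^\wedge$ and $\omega^\wedge$, respectively. Its weak equivalences are the morphisms $f$ such that $\Ext^1(X,f)$ is bijective for all $X\in\X$.

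Dually, for a strong right Frobenius pair $(\nu,\Y)$, the exact sub-category $\Y^\vee$ carries exactly one exact model structure whose cofibrant, fibrant and trivial objects are those of $\Y^\vee$, $\Y$ and $\nu^\vee$, respectively. Its weak equivalences are the morphisms $f$ such that $\Ext^1(f,Y)$ is bijective for all $Y\in\Y$.
\end{theorem}

\subsection{Weak equivalences and liftings}

\begin{definition}
A morphism $f$ in $\X^\wedge$ is an \textbf{$\X$-equivalence} if $\Ext^1(X,f)$ is bijective for every $X\in\X$.
\end{definition}

\begin{lemma}\label{lem:weq}
Fix any integer $n\geq1$.
\begin{itemize}
\item[\textsf{(a)}] A morphism $f$ in $\X^\wedge$ is an $\X$-equivalence if, and only if, $\Ext^n(X,f)$ is bijective for every $X\in\X$.
\item[\textsf{(b)}] An object $M\in\X^\wedge$ lies in $\omega^\wedge$ if, and only if, $\Ext^n(\X,M)=0$. Moreover, $\X\cap\omega^\wedge=\omega$.
\item[\textsf{(c)}] Let $A\overset{i}{\mono}B\overset{p}{\epi}C$ have its terms in $\X^\wedge$. Then $i$ is an $\X$-equivalence if, and only if, $C\in\omega^\wedge$; and $p$ is an $\X$-equivalence if, and only if, $A\in\omega^\wedge$.
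\end{itemize}
\end{lemma}

\begin{proof}
\textsf{(a)} By \eqref{eq:vanish}, a sequence $X'\mono W\epi X''$ as in \textsf{(F4)} gives a natural isomorphism
\[
\Ext^n(X',-)\cong\Ext^{n+1}(X'',-)\qquad\text{on } \X^\wedge .
\]
Every object of $\X$ occurs both as an $X'$ and as an $X''$. So the conditions in degrees $n$ and $n+1$ are equivalent.

\textsf{(b)} If $X\in\X$ and $\Ext^1(\X,X)=0$, then the sequence $X\mono W\epi X''$ from \textsf{(F4)} splits, and so $X\in\omega$. With \eqref{eq:vanish}, this proves $\X\cap\omega^\wedge=\omega$.

The ``only if'' part is \eqref{eq:vanish}. Conversely, let $\Ext^n(\X,M)=0$. Applying \textsf{(a)} to $0\to M$ gives $\Ext^1(\X,M)=0$. Take $Y\mono X\epi M$ as in Lemma~\ref{lem:approx}~\textsf{(c)}. Since $\Ext^1(\X,Y)=0$ too, we get $\Ext^1(\X,X)=0$. Hence $X\in\omega$, and therefore $M\in\omega^\wedge$.

\textsf{(c)} For $X\in\X$, write $e^k:=\Ext^k(X,-)$ and consider the exact sequence
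\[
e^1(A)\to e^1(B)\to e^1(C)\to e^2(A)\to e^2(B)\to e^2(C).
\]
If $C\in\omega^\wedge$, then $e^2(i)$ is bijective. If $A\in\omega^\wedge$, then $e^1(p)$ is bijective. By \textsf{(a)}, this proves both ``if'' parts. Conversely, if $i$ is an $\X$-equivalence, then $e^1(i)$ and $e^2(i)$ are bijective by \textsf{(a)}, so $e^1(C)=0$. If $p$ is an $\X$-equivalence, then $e^1(p)$ and $e^2(p)$ are bijective, so $e^2(A)=0$. As $X$ is arbitrary, \textsf{(b)} gives $C\in\omega^\wedge$ in the first case and $A\in\omega^\wedge$ in the second.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $i\colon A\to B$ be a monomorphism with cokernel $Q$, and $p\colon E\to F$ an epimorphism with kernel $K$. If $\Ext^1(Q,K)=0$, then $i$ has the left lifting property with respect to $p$.
\end{lemma}

\begin{proof}
Let $u\colon A\to E$ and $v\colon B\to F$ satisfy $pu=vi$. Let $P:=B\times_F E$, with projections $\pi$ to $B$ and $\rho$ to $E$. Then $\pi$ is epic with kernel $\kappa\colon K\to P$. Define $j\colon A\to P$ by $\pi j=i$ and $\rho j=u$. As $\pi j$ is monic, there is a short exact sequence $K\mono P/j(A)\epi Q$, and it splits by hypothesis. So some $r\colon P\to K$ satisfies $r\kappa=1$ and $rj=0$. Write $1-\kappa r=s\pi$ with $s\colon B\to P$. Then $\pi s=1$ and $si=s\pi j=j$. Thus $h:=\rho s$ satisfies $hi=u$ and $ph=v\pi s=v$.
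\end{proof}

\subsection{Verification of the axioms}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:closure}, $\X^\wedge$ is an exact sub-category, and every epimorphism between its objects is admissible. Among the morphisms of $\X^\wedge$, we take:
\begin{itemize}
\item as cofibrations, the monomorphisms with cokernel in $\X$;
\item as fibrations, the epimorphisms;
\item as weak equivalences, the $\X$-equivalences.
\end{itemize}
The cofibrant objects form the class $\X$ and every object is fibrant, so the conditions for exactness hold. By Lemma~\ref{lem:weq}, the trivial objects form the class $\omega^\wedge$, the trivial cofibrations are the monomorphisms with cokernel in $\omega$, and the trivial fibrations are the epimorphisms with kernel in $\omega^\wedge$.

\smallskip
\textsf{(M1)} Bijections have the two-out-of-three property, and each $\Ext^1(X,-)$ is a functor.

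\smallskip
\textsf{(M2)} Bijections, epimorphisms and monomorphisms are closed under retracts. The cokernel of a retract of $f$ is a direct summand of $\Coker(f)$, and $\X$ is closed under direct summands.

\smallskip
\textsf{(M3)} This is Lemma~\ref{lem:lift}, since $\Ext^1(\omega,\X^\wedge)=0=\Ext^1(\X,\omega^\wedge)$ by \eqref{eq:vanish}.

\smallskip
\textsf{(M4)} Given $f\colon A\to B$ in $\X^\wedge$, choose an epimorphism $w\colon W\epi B$ with $W\in\omega$. Then
\[
A\longrightarrow A\oplus W\xrightarrow{\ (f\ \ w)\ }B
\]
is a trivial cofibration followed by a fibration. The kernel of $(f\ \ w)$ lies in $\X^\wedge$, so Lemma~\ref{lem:approx}~\textsf{(b)} factors it as a monomorphism $A\oplus W\to E$ with cokernel $X\in\X$, followed by an epimorphism $E\to B$ with kernel in $\omega^\wedge$. Here $E\in\X^\wedge$ by Lemma~\ref{lem:closure}~\textsf{(a)}. By \eqref{eq:comp}, the cokernel of $A\to E$ is an extension of $X$ by $W$, so it lies in $\X$. Thus $A\to E\to B$ is a cofibration followed by a trivial fibration.

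\smallskip
\emph{Uniqueness.} In an exact model structure, the cofibrant and fibrant objects determine the cofibrations and fibrations. These determine the rest, by the usual retract argument. Indeed, a morphism with the left lifting property with respect to all fibrations is a retract of the trivial cofibration in its first factorization. So the trivial cofibrations are exactly the morphisms with this property, and dually for the trivial fibrations. By \textsf{(M1)} and \textsf{(M4)}, the weak equivalences are exactly the composites of a trivial cofibration and a trivial fibration.

\smallskip
The second half of the theorem is the first half applied to $\C^{\rm op}$.
\end{proof}

\begin{example}
For any ring $R$, the Gorenstein-projective and the projective left $R$-modules form a strong left Frobenius pair $(\GProj(R),\Proj(R))$; see \cite{Holm} and \cite[Section 2.6]{BMPS}. We obtain a model structure on the modules of finite Gorenstein-projective dimension, in which $f$ is a weak equivalence exactly when $\Ext^1_R(G,f)$ is bijective for every $G\in\GProj(R)$. Over an Iwanaga-Gorenstein ring, this is the projective model structure of \cite[Theorem 8.6]{Hovey}.
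\end{example}

\section{Correspondences with cotorsion pairs and model structures}\label{sec:corr}

The main theorem is now proved. We add two complements from \cite{BMPS}, to show that they too can be had without the Hovey-Gillespie Correspondence.

\subsection{The two cotorsion pairs}

A class is \textbf{thick} if it is closed under direct summands and contains all terms of a short exact sequence whenever it contains two of them. Two sub-classes of an exact sub-category $\E$ form a \textbf{complete cotorsion pair} $(\mathcal F,\mathcal G)$ if each is the $\Ext^1$-orthogonal of the other in $\E$, and every $M\in\E$ fits into sequences $G\mono F\epi M$ and $M\mono G'\epi F'$ with $F,F'\in\mathcal F$ and $G,G'\in\mathcal G$. The next result is in \cite[Sections 2.6 and 3.3]{BMPS}, and its first assertion goes back to \cite{AuB}.

\begin{proposition}\label{prop:pairs}
The class $\X^\wedge$ is thick, and $(\X,\omega^\wedge)$ and $(\omega,\X^\wedge)$ are complete cotorsion pairs in $\X^\wedge$.
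\end{proposition}

\begin{proof}
After Lemma~\ref{lem:closure}, only cokernels and summands remain to be treated. Let $A\mono B\epi C$ with $A,B\in\X^\wedge$, and choose $K\mono X\epi B$ with $X\in\X$ and $K\in\X^\wedge$. The kernel of $X\epi C$ is an extension of $A$ by $K$, so $C\in\X^\wedge$.

We show by induction that $\X^\wedge_n$ is closed under direct summands, starting from \textsf{(F2)}. Consider $K\mono X\epi M_1\oplus M_2$ with $X\in\X$ and $K\in\X^\wedge_{n-1}$, and let $K_j$ be the kernel of $X\epi M_j$. Since $K_1\cap K_2=K$ and $K_1+K_2=X$, there is a sequence $K\mono K_1\oplus K_2\epi X$. Lemma~\ref{lem:closure}~\textsf{(a)} and the induction hypothesis give $K_j\in\X^\wedge_{n-1}$, so $M_j\in\X^\wedge_n$.

For $(\X,\omega^\wedge)$, the required sequences are those of Lemma~\ref{lem:approx}. For $(\omega,\X^\wedge)$, they are $\Ker(w)\mono W\epi M$, with $w$ an epimorphism from some $W\in\omega$, and $M\mono M\epi0$. The $\Ext^1$ groups vanish by \eqref{eq:vanish}. If $M\in\X^\wedge$ is orthogonal to one half of a pair, then the corresponding sequence splits, and $M$ is a summand of an object in the other half. Finally, all four classes are closed under summands in $\X^\wedge$; for $\omega^\wedge$ this follows from Lemma~\ref{lem:weq}~\textsf{(b)}.
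\end{proof}

\subsection{Strong Frobenius pairs vs.\ projective model structures}

A class is \textbf{resolving} if it satisfies \textsf{(F1)} and contains the class $\Proj(\C)$ of projective objects. An exact model structure is \textbf{projective} if every object is fibrant. The following is \cite[Theorem 5.5.5]{BMPS}.

\begin{theorem}
Suppose that $\C$ has enough projectives. Then $(\X,\omega)\mapsto(\M(\X,\omega),\X^\wedge)$ is a bijection between:
\begin{itemize}
\item[\textsf{(a)}] the strong left Frobenius pairs $(\X,\omega)$ with $\Proj(\C)\subseteq\X^\wedge$, and
\item[\textsf{(b)}] the pairs $(\M,\Sb)$, where $\Sb\subseteq\C$ is thick and $\M$ is a projective exact model structure on $\Sb$ whose class $\Q$ of cofibrant objects is resolving in $\C$ and whose class $\T$ of trivial objects is contained in $\Q^\wedge$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(\X,\omega)$ be as in \textsf{(a)}. A projective object is a quotient, hence a summand, of an object of $\omega$. So $\X$ is resolving, and the map is well defined by Theorem~\ref{theo:main} and Proposition~\ref{prop:pairs}. It is injective because $\omega=\X\cap\omega^\wedge$.

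Let $(\M,\Sb)$ be as in \textsf{(b)}, and put $\omega:=\Q\cap\T$. The fibrations are all the epimorphisms between objects of $\Sb$. Both $\Q$ and $\omega$ are closed under summands, by \textsf{(M2)}. For $W\in\omega$, an epimorphism onto $W$ from a projective object splits by \textsf{(M3)}. For $P$ projective, the first factorization of $0\to P$ exhibits $P$ as a summand of an object of $\omega$. Hence $\omega=\Proj(\C)$.

A sequence $W\mono E\epi Q$ with $W\in\omega$ and $Q\in\Q$ splits, as the cofibration $W\to E$ lifts against the trivial fibration $W\to0$. Since $\Q$ is resolving, dimension shifting gives $\Ext^n(\Q,\omega)=0$ for all $n\geq1$, and \textsf{(F3)} follows. For $Q\in\Q$, the second factorization of $Q\to0$ gives $Q\mono W\epi Q'$ with $Q'\in\Q$ and $W\in\Q\cap\T$. The other half of \textsf{(F4)} holds because $\C$ has enough projectives. So $(\Q,\omega)$ is a pair as in \textsf{(a)}.

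For $S\in\Sb$, the second factorization of $0\to S$ gives $T\mono Q\epi S$ with $Q\in\Q$. The morphism $T\to0$ is a pullback of a trivial fibration, so it has the same lifting property, and $T\in\T\subseteq\Q^\wedge$. Thus $\Sb\subseteq\Q^\wedge$, and equality holds because $\Sb$ is thick. Now $\M$ and $\M(\Q,\omega)$ have the same cofibrations and fibrations, so they coincide.
\end{proof}

\end{document}
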